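\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\vv}{\mathrm v}
\newcommand{\R}{\mathcal R}
\newcommand{\CC}{\mathcal C}

\begin{document}

\title[Second-order asymptotics for a branched fracture]{Sharp Second-Order Asymptotics of Reactive Transport in a Bulk Domain with a Branched Thin Fracture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A star-shaped fracture of width $\e$ carries an advection-dominated flow through a planar reactive medium. The nonlinear wall fluxes have strength $\e^\alpha$ on the branches and $\e^\beta$ on the node. For $\alpha=2$, $\beta=1$, Mel'nyk and Rohde obtained error estimates whose orders depend on the angles between the branches; the worst bulk order is below $1/2$ and tends to zero as an angle approaches $\pi$. Under their hypotheses we construct an approximation with uniform error $\mathcal O(\e^2|\log\e|)$ in the fracture and energy error $\mathcal O(\e^2|\log\e|^{3/2})$ in the bulk, whatever the angles. We prove matching lower bounds and find the exact order of the error of the limit model. The construction extends to any number of outflow branches, to reflex angles, and to all $\alpha\ge1$, $\beta\ge0$. For $\beta=0$ the node reaction is assumed monotone, and the limit is a hyperbolic--parabolic system with a nonlinear vertex law.
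\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Models of fractured rock and of vascular tissue usually replace each thin channel by a line. Where channels meet, such a model needs a rule at the vertex, and one wants to know how much accuracy the replacement costs.

For a single thin layer between two bulk domains, error estimates are proved in \cite{GJN} and, with dominant advection, in \cite{MPR}, where the energy error is $\mathcal O(\sqrt\e)$. Thin junctions without a surrounding medium are studied in \cite{MR1,MR2,MR3}. Hydrologists have long known that the division of solute at an intersection is governed by a local advection--diffusion problem \cite{BNS}. The only analysis we know of a branched fracture coupled to a bulk in this setting is that of Mel'nyk and Rohde \cite{MR}.

Their fracture $\R_\e$ has three branches, which meet at angles $\theta_i<\pi$. The concentration solves a reaction--diffusion equation in the bulk and an advection--diffusion equation with diffusivity $\e$ in $\R_\e$. The fluxes out of the fracture are of order $\e^\alpha$ on the branches and $\e^\beta$ on the node, with $\alpha=2$, $\beta=1$. Let $Y$ and $Z$ be the errors of approximation in the fracture and in the bulk. The table compares the dominant terms in \cite[Theorem 4.1]{MR} with our Theorem~\ref{main}; here $1<\mu<\pi/\max\theta_i\le3/2$.
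\[
\begin{array}{l|c|c}
 &\text{\cite{MR}}&\text{this paper}\\ \hline
|\R_\e|^{-1/2}\max_t\|Y\|_{L^2}&\e^{\mu-1/2}|\log\e|^{1/2}&\e^2|\log\e|\\
|\R_\e|^{-1/2}\|\nabla Y\|_{L^2}&\e^{\mu-1}|\log\e|^{1/2}&\e^{3/2}|\log\e|\\
\max_t\|Z\|_{L^2}+\|\nabla Z\|_{L^2}&\e^{\mu-1}&\e^2|\log\e|^{3/2}
\end{array}
\]
The bounds in the middle column exceed the size of the first-order correctors. Those in the last column are small enough to identify these correctors.

We keep the division into branch, node, outflow, corner and bulk terms from \cite{MR}, but change the approximation in three ways.

(i) The node problem is solved with only the inflow value prescribed. It then determines each outflow value separately, which the flux balance alone does not do (Remark~\ref{split}).

(ii) Near the vertex, the bulk solution is composed with a conformal map of the perturbed corner onto the exact sector. The corner singularity then leaves no residual in the boundary condition. Power maps and reflection are familiar tools at corners, see \cite{CDDM,MR}; for the general theory of perturbed corners see \cite{MNP}.

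(iii) The bulk corrector solves a parabolic problem, which accounts for the displacement of the walls as in shape calculus.

The justification combines a Gaussian heat kernel bound in the bulk with a comparison function in the fracture. Comparison functions for junctions were used earlier in \cite{MR1,MR2}.

The main result, Theorem~\ref{main}, gives uniform and energy estimates for all $\alpha\ge1$, $\beta\ge0$. With a monotone node reaction it includes the case $\alpha=2$, $\beta=0$ proposed in \cite[Section 5]{MR}. Proposition~\ref{lower} shows that all three entries of the last column are attained by our approximation. Corollary~\ref{cor} gives the exact order of the error of the limit model.

Section~\ref{S2} states the problem. Section~\ref{S3} constructs the terms of the asymptotics, Section~\ref{S4} proves the estimates, and Section~\ref{S5} lists what remains open.

\section{Problem statement}\label{S2}

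\subsection{Domain structure}
Let $\mathbf e_1,\dots,\mathbf e_n$, $n\ge2$, be distinct unit vectors, numbered cyclically. The edges $\mathcal I_j=\{y\mathbf e_j:0\le y<\ell_j\}$ lie in a bounded $C^3$ domain $\Omega\subset\mathbb R^2$. Near $\ell_j\mathbf e_j$ the boundary of $\Omega$ is a segment orthogonal to $\mathbf e_j$. The edges cut $\Omega$ into Lipschitz domains $\Omega^{(i)}$, bounded by $\mathcal I_i$, $\mathcal I_{i+1}$ and an arc $\mathcal B_i\subset\p\Omega$. Near the origin $\Omega^{(i)}$ coincides with a sector $S_i$ of angle $\theta_i\in(0,2\pi)$. A pair $(i,j)$ always means $j\in\{i,i+1\}$.

Let $\Xi$ be a simply connected $C^3$ domain, made of a bounded Lipschitz node $\Xi^{(0)}$ and disjoint half-strips $\Xi^{(j)}=\{\xi_1>\ell_0,\ |\xi_2|<h_j\}$, where $\xi_1$ is measured along $\mathbf e_j$. The strips are attached along their bases $\Upsilon_j$. The rest of $\p\Xi^{(0)}$ is $\Gamma^{(0)}=\bigcup_i\Gamma^{(i,0)}$.

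The fracture $\R_\e$ is $\e\Xi$ with the $j$th strip cut at $y=\ell_j$. In that branch we use the variables $y=\e\xi_1$ and $\eta=\xi_2$. The components $\Omega^{(i)}_\e$ of $\Omega\setminus\overline{\R_\e}$ meet the fracture along the node wall $\Gamma_\e^{(i,0)}=\e\Gamma^{(i,0)}$ and the lateral walls $\Gamma_\e^{(i,j)}$. The normal $\nu$ points from the fracture, or from an edge, into the bulk.

We assume that $h_i=h_{i+1}$ if $\theta_i=\pi$. Then the $i$th component $\mathfrak K_i$ of $\mathbb R^2\setminus\overline\Xi$ coincides outside a disc with a translate $\mathbf c_i+S_i$.

\subsection{The advection field}
In the node, $V_\e(x)=V(x/\e)$. Here $V$ is bounded and solenoidal, with outward normal component $\vv_j$ on $\Upsilon_j$ and $0$ on $\Gamma^{(0)}$. We put $V=\vv_j\mathbf e_j$ in $\Xi^{(j)}$. In the $j$th branch,
\[
V_\e=\big(v_j(y),\ \e g_j(y,\eta)\big),\qquad v_j,g_j\in C^4,\qquad v_1<0<v_j\quad(j\ge2).
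\]
Near $y=0$ we have $v_j=\vv_j$, and $g_j$ vanishes near both ends of the edge.

\begin{remark}
In \cite{MR} the node field is the gradient of a harmonic function. Such a gradient cannot equal $\vv_j\mathbf e_j$ on all the $\Upsilon_j$, since it would be constant by unique continuation. We therefore ask only for continuity of the normal component. This covers potential fields as well as smooth solenoidal ones.
\end{remark}

\subsection{The initial--boundary value problem}
Fix $\alpha\ge1$ and $\beta\ge0$, and write
\[
a=\e^{\alpha-1},\qquad b=\e^\beta,\qquad \mathcal L_\e w=\p_tw-\e\Delta w+\operatorname{div}(wV_\e).
\]
For $0<t<T$, problem $\mathbb P_\e$ consists of the equations
\[
\p_tu_\e^{(i)}-D_i\Delta u_\e^{(i)}+F_i(u^{(i)}_\e,x,t)=f_i\ \text{ in }\Omega_\e^{(i)},\qquad \mathcal L_\e w_\e=0\ \text{ in }\R_\e,
\]
with $D_i>0$, and of the coupling conditions
\begin{align*}
D_i\p_\nu u^{(i)}_\e&=\Psi^{(i,j)},&(w_\e V_\e-\e\nabla w_\e)\cdot\nu&=\e a\,\Phi^{(i,j)}&&\text{on }\Gamma^{(i,j)}_\e,\\
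D_i\p_\nu u^{(i)}_\e&=\Psi_0,&-\e\p_\nu w_\e&=b\,\Phi_0&&\text{on }\Gamma^{(i,0)}_\e.
\end{align*}
The arguments of the nonlinearities are $(u_\e^{(i)},w_\e,y,t)$ in the first line and $(u_\e^{(i)},w_\e,x/\e,t)$ in the second. We write $\p_s,\p_w$ for derivatives in the first two arguments. Further, $u_\e^{(i)}=0$ on $\p\Omega$, $w_\e=q_j(t)$ at $y=\ell_j$, and all initial values are zero. Solutions are weak solutions in the energy class, as in \cite[Definition 2.1]{MR}.

All the functions $f_i,F_i,\Psi_0,\Phi_0,\Psi^{(i,j)},\Phi^{(i,j)}$ are $C^2$, and are bounded together with their derivatives up to order two. In addition:
\begin{description}
\item[A1] $f_i$ and $F_i$ vanish for $x$ outside a compact subset of $\Omega^{(i)}$.
\item[A2] $q_1\in C^4$ and $q_1^{(k)}(0)=0$ for $0\le k\le4$. For $j\ge2$, $q_j\in C^2$ and $q_j(0)=q_j'(0)=0$.
\item[A3] $\Psi_0=\Phi_0=\p_t\Phi_0=\p_t^2\Phi_0=0$ at $t=0$.
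\item[A4] $\Psi^{(i,j)}$ and $\Phi^{(i,j)}$ vanish at $t=0$ and for $y$ near $0$ and $\ell_j$.
\item[A5] If $\beta=0$, then $\p_w\Phi_0\ge0$.
\end{description}
For $\alpha=2$, $\beta=1$, these conditions follow from those of \cite{MR}.

Fix a small $\rho>0$. We require that within distance $4\rho$ of the origin and of the outer ends of the edges the functions $f_i,F_i,g_j,\Psi^{(i,j)},\Phi^{(i,j)}$ vanish. We also require $v_j=\vv_j$ for $y\le4\rho$, and $\Omega^{(i)}\cap B_{4\rho}=S_i\cap B_{4\rho}$, where $B_r=\{|x|<r\}$. Let $\chi$ be a smooth cut-off with values in $[0,1]$, equal to $1$ on $(-\infty,\rho]$ and to $0$ on $[2\rho,\infty)$.

The norms $\|\cdot\|_\infty$ and $\|\cdot\|_2$ are taken over space and time, and
\[
\|Z\|_E=\max_t\|Z(\cdot,t)\|_{L^2}+\|\nabla Z\|_2,\qquad \|Z\|_\Lambda=\|e^{-\Lambda t}Z\|_\infty .
\]
Constants may depend on the data and the geometry, but not on $\e$. We omit the indices $i,j$ when they are fixed.

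\section{Asymptotic analysis}\label{S3}

\subsection{The node layer}
Let $\mathcal L=-\Delta_\xi+V\cdot\nabla_\xi$. For $N\in H^1(\Xi^{(0)})$, let $N_{jk}$, $k\ge0$, be the coefficients of its trace on $\Upsilon_j$ in the orthonormal cosine basis $\varphi_{jk}$. Continue $N$ into $\Xi^{(j)}$ by
\begin{equation}\label{ser}
\sum_kN_{jk}\,e^{-\mu_{jk}(\xi_1-\ell_0)}\varphi_{jk}(\xi_2),\qquad
\mu_{jk}=\tfrac12\Big(\sqrt{\vv_j^2+(k\pi/h_j)^2}-\vv_j\Big).
\end{equation}
We call the resulting function \emph{admissible}. In the strips it solves $\mathcal LN=0$ with zero Neumann data. It tends exponentially to $0$ in $\Xi^{(1)}$, and to its mean over $\Upsilon_j$ in $\Xi^{(j)}$ for $j\ge2$. Fix $\kappa>0$ such that $2\kappa$ is less than all positive $\mu_{jk}$ and all values of $|v_j|$.

An admissible $N$ solves $\mathcal LN=r$ in the node and $\p_\nu N=r_b$ on $\Gamma^{(0)}$, with matching fluxes on the $\Upsilon_j$, exactly when
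\[
\mathfrak a(N,\phi):=\int_{\Xi^{(0)}}(\nabla N\cdot\nabla\phi+\phi\,V\cdot\nabla N)+\sum_{j,k}\mu_{jk}N_{jk}\phi_{jk}=\int_{\Xi^{(0)}}r\phi+\int_{\Gamma^{(0)}}r_b\phi
\]
for all $\phi\in H^1(\Xi^{(0)})$. The form $\mathfrak a$ is bounded. It is coercive, because
\[
\mathfrak a(N,N)=\int_{\Xi^{(0)}}|\nabla N|^2+\sum_{j,k}\big(\mu_{jk}+\tfrac12\vv_j\big)N_{jk}^2,\qquad \mu_{jk}+\tfrac12\vv_j\ge\tfrac12|\vv_j| .
\]
For $j\ge2$ define $p_j\in H^1(\Xi^{(0)})$ by $\mathfrak a(\phi,p_j)=\vv_j\int_{\Upsilon_j}\phi$ for all $\phi$. Since $\mu_{10}=-\vv_1$, we have $\mathfrak a(\phi,1)=\sum_{j\ge2}\vv_j\int_{\Upsilon_j}\phi$. Hence $\sum_{j\ge2}p_j=1$.

\begin{lemma}\label{node}
Let $b\ge0$ be small, or let $b\le1$ and $\p_w\Phi_0\ge0$. For $m\in\mathbb R$, $\mathbf s\in\mathbb R^n$ and $t\in[0,T]$ there is a unique $N=N[m,\mathbf s,t]$ such that $N-m$ is admissible and
\[
\mathcal LN=0\ \text{ in }\Xi,\qquad-\p_\nu N=b\,\Phi_0(s_i,N,\xi,t)\ \text{ on }\Gamma^{(i,0)}.
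\]
Its limit in $\Xi^{(j)}$, $j\ge2$, is
\begin{equation}\label{M}
\mathcal M_j(m,\mathbf s,t)=m-\frac{b}{2h_j\vv_j}\sum_i\int_{\Gamma^{(i,0)}}\Phi_0(s_i,N,\xi,t)\,p_j\,dl .
\end{equation}
The function $\mathcal M_j-m$ is $C^2$. It and its derivatives up to order two are $\mathcal O(b)$ and vanish at $t=0$. The function $N-m$ and its first derivatives in $(m,\mathbf s,t)$ are $\mathcal O(b)$ uniformly in $\Xi$, and differ from their limits by $\mathcal O(be^{-\kappa\xi_1})$.
\end{lemma}

\begin{proof}
The equation for $\tilde N=N-m$ is
\[
\mathfrak a(\tilde N,\phi)+b\sum_i\int_{\Gamma^{(i,0)}}\Phi_0(s_i,m+\tilde N,\xi,t)\,\phi\,dl=0 .
\]
Under either hypothesis the operator is Lipschitz and strongly monotone, so there is a unique solution. Taking $\phi=p_j$ gives \eqref{M}.

Traces of $H^1$ functions lie in every $L^p$, $p<\infty$. So the operator is $C^2$ in all its arguments, and the implicit function theorem applies. The derivatives of $\tilde N$ up to order two solve coercive linear problems. Their boundary data are $\mathcal O(b)$ in $L^2$ and vanish at $t=0$ by A3. This gives the bounds in $H^1$. Local boundedness of weak solutions and \eqref{ser} give the uniform bounds.
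\end{proof}

\begin{remark}\label{nonuniq}
A5 cannot simply be omitted. Let $G_*$ be admissible, with $\mathcal LG_*=0$ and $\p_\nu G_*=k(\xi)$, where $k\ge0$ is smooth and not identically zero. By the maximum principle $G_*\ge c>0$ on $\Gamma^{(0)}$. Take $\Phi_0=-t^3k(\xi)\varsigma(w)$, with $\varsigma$ smooth, odd and equal to $1$ for $w\ge ct_0^3$. For $b=1$, $m=0$ and $t\ge t_0$, the node problem has the three solutions $0$ and $\pm t^3G_*$.
\end{remark}

We need two more node functions. Given smooth $\zeta_j(\xi_1)$, one may require that $N-\zeta_j$, instead of $N$, has the form \eqref{ser} in $\Xi^{(j)}$. This only adds a bounded functional to the variational problem. With $\zeta_j=\xi_1/\vv_j$ we obtain a locally bounded $\Theta$ and constants $\vartheta_j$, $\vartheta_1=0$, such that
\[
\mathcal L\Theta=1,\qquad\p_\nu\Theta=0,\qquad\Theta=\xi_1/\vv_j+\vartheta_j+\mathcal O(e^{-\kappa\xi_1})\ \text{ in }\Xi^{(j)}.
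\]
With $\zeta_j=-e^{-\kappa\xi_1}/(\kappa^2+\kappa\vv_j)$ we obtain a bounded $G$ such that
\begin{equation}\label{G}
\mathcal LG=1\text{ in }\Xi^{(0)},\qquad\mathcal LG=e^{-\kappa\xi_1}\text{ in }\Xi^{(j)},\qquad\p_\nu G=1\text{ on }\Gamma^{(0)}.
\end{equation}
Its normal derivative vanishes on the sides of the strips, and $\nabla G$ decays exponentially.

\subsection{Two estimates in the bulk domains}
The domains $\Omega_\e^{(i)}$ are images of $\Omega^{(i)}$ under uniformly bi-Lipschitz maps. Near the origin, rescale a bi-Lipschitz map of $S_i$ onto $\mathfrak K_i$ that is a translation outside a disc; elsewhere, move the walls by $\mathcal O(\e)$. Consequently the trace inequalities and the Nash inequality $\|\phi\|_{L^2}^2\le C\|\phi\|_{L^1}\|\phi\|_{H^1}$ hold uniformly. Also, the boundary has length at most $Cr$ in any disc of radius $r$.

The Nash inequality implies that the Neumann heat kernel is at most $Ct^{-1}e^{-c|x-x'|^2/t}$ for $t\le T$. The constants depend only on the Nash constant, $D_i$ and $T$; see \cite[\S3.2]{Da} and \cite[Ch.~6]{Ou}. A Dirichlet condition on part of the boundary decreases the kernel.

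Let $Z$ solve the heat equation in $\Omega^{(i)}$ or $\Omega^{(i)}_\e$, with zero initial values and zero values on $\p\Omega$. Suppose its interior and boundary sources are dominated by $\mathsf g(t)(dx+dl)+d\mathfrak m$, where the measure $\mathfrak m$ does not depend on $t$. Duhamel's formula then gives
\begin{equation}\label{heat}
|Z(x,t)|\le C\int_0^t\frac{\mathsf g(t')\,dt'}{\sqrt{t-t'}}+C[\mathfrak m],\qquad[\mathfrak m]:=\sup_x\int\big(1+\big|\log|x-x'|\big|\big)\,d\mathfrak m(x').
\end{equation}

\begin{lemma}\label{corner}
Let $S$ be a sector of angle $\theta$, and let $\lambda=\pi/\theta$. Let $u$ be a bounded weak solution of $\p_tu=D\Delta u$ in $S\cap B_{4\rho}$, with zero initial values and zero Neumann data on the sides. Then in $S\cap B_{3\rho}$ all $\p_t^ku$ are bounded, and
\[
|u(x,t)-u(0,t)|+|x||\nabla u|+|x|^2|\nabla^2u|\le C|x|^{\lambda'} .
\]
Here $\lambda'=\lambda$ if $\lambda\le1$. Otherwise $\lambda'$ is any number in $(1,\min\{\lambda,2\})$.
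\end{lemma}

\begin{proof}
Extend $u$ by zero to $t<0$. Local energy estimates for difference quotients show that each $\p_t^ku$ is a local weak solution, hence locally bounded. Fix $t$, pass to the complex variable $z=x^\lambda$, and reflect evenly. Then $|\Delta_zu|\le C|z|^{2/\lambda-2}$. By $W^{2,p}$ estimates, $u$ is $C^1$ in $z$ if $\lambda\le1$. Otherwise it is H\"older with any exponent below $\min\{1,2/\lambda\}$. This bounds $u-u(0,t)$. Rescaled elliptic estimates on annuli, applied first to $\p_tu$ and then to $u$, bound the derivatives.
\end{proof}

\subsection{The limit problem}
We treat $a\in[0,1]$ and $b$ as parameters, with $b$ as in Lemma~\ref{node}. The limit problem is
\begin{equation}\label{lim}
\left\{\begin{aligned}
&\p_tu_0^{(i)}-D_i\Delta u_0^{(i)}+F_i(u_0^{(i)},x,t)=f_i&&\text{in }\Omega^{(i)},\\
&D_i\p_\nu u_0^{(i)}=\Psi^{(i,j)}(u_0^{(i)},w_0^{(j)},y,t)&&\text{on }\mathcal I_j,\\
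&\p_tw_0^{(j)}+\p_y(v_jw_0^{(j)})=-a\,(\Phi_j^++\Phi_j^-)/(2h_j)&&\text{on }\mathcal I_j,\\
&w_0^{(j)}(0,t)=\mathcal M_j\big(w_0^{(1)}(0,t),\mathbf u_0(0,t),t\big),&&j\ge2,
\end{aligned}\right.
\end{equation}
with $u_0^{(i)}=0$ on $\mathcal B_i$, $w_0^{(1)}(\ell_1,t)=q_1(t)$ and zero initial values. Here $\mathbf u_0=(u_0^{(i)})_{i=1}^n$, and $\Phi_j^\pm=\Phi^{(i,j)}(u_0^{(i)},w_0^{(j)},y,t)$ for the domain $\Omega^{(i)}$ on the side $\eta=\pm h_j$.

Let $(\mathring u,\mathring w)$ be the solution for $a=b=0$; this is the limit problem of \cite{MR}. The functions $\mathring w^{(j)}$ have a common vertex value $m(t)$. Integration along characteristics and A2 show that they are $C^4$, also after extension by zero to $t<0$. We write $H^{l,l/2}$ for the parabolic H\"older spaces of \cite{LSU}.

\begin{proposition}\label{limit}
Problem \eqref{lim} has a unique continuous solution. Uniformly in $a$ and $b$, it satisfies $w_0\in C^2$, $u_0\in H^{5/2,5/4}$ away from the origin, and the estimates of Lemma~\ref{corner} near the origin. Moreover,
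\begin{equation}\label{ab}
\|w_0-\mathring w\|_{C^2}+\|u_0-\mathring u\|_\infty+\|\nabla(u_0-\mathring u)\|_2\le C(a+b).
\end{equation}
\end{proposition}

\begin{proof}
Let a continuous $u$ be given, and let $\tau$ be the travel time from the inflow end of an edge. The function $\tilde w=|v_j|w^{(j)}$ must solve an equation $\p_t\tilde w+\p_\tau\tilde w=\mathsf h(\tilde w,\tau,t)$, where $\mathsf h$ vanishes near both ends. Continue $\mathsf h$ by zero to $\tau<0$, and place the inflow value for time $t$ at the point $\tau=-t$ of the initial line. The problem becomes a family of ordinary differential equations with parameter $\tau-t$. Solving first for $j=1$ and then for $j\ge2$, we obtain $w[u]$. It satisfies
\[
\|w[u]-w[u']\|_\Lambda\le C\|u-u'\|_\Lambda,
\]
with $C$ independent of $\Lambda\ge0$.

Insert $u$ and $w[u]$ into the nonlinear terms of the bulk problems and solve the resulting linear problems. By \eqref{heat} this map has Lipschitz constant $C\Lambda^{-1/2}$ in $\|\cdot\|_\Lambda$. For large $\Lambda$ it has a unique fixed point.

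Lemma~\ref{corner} applies at the origin, so $\mathbf u_0(0,\cdot)$ is smooth. The corners $\ell_j\mathbf e_j$ are removed by reflection. Elsewhere we use the local parabolic estimates of \cite[Ch.~IV]{LSU} and \cite{Li}. Bounded data give $u_0\in H^{1/2,1/4}$. For $l=\frac12$ and $l=\frac32$, Neumann data in $H^{l,l/2}$ that vanish at $t=0$ give $u_0\in H^{l+1,(l+1)/2}$; the interior source is already H\"older continuous.

Conversely, if $u_0$ is $C^l$ in $y$, with $l\in\{\frac12,\frac32,2\}$, then so is $w_0$, by the dependence of the ordinary differential equations on their parameter. For $j\ge2$ the inflow data are $C^l$ and are compatible at $t=0$. This follows from Lemma~\ref{node} and from $w_0^{(1)}(0,t)=0$ for small $t$. The transport equation then supplies the regularity in $t$. Alternating these two steps proves the asserted regularity.

The difference $w_0-\mathring w$ solves a linear transport problem. Its source is $\mathcal O(a)$ together with the derivatives $\p_y,\p_y^2,\p_t$. Its inflow data are $\mathcal O(a+b)$ in $C^2$. This bounds the first term of \eqref{ab}. The other two follow from \eqref{heat} and the energy inequality.
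\end{proof}

\subsection{Correctors in the fracture}
Let $w_1$ have zero initial values and solve
\begin{gather*}
\p_tw_1^{(j)}+\p_y(v_jw_1^{(j)})=\p_y^2\mathring w^{(j)},\\
w_1^{(1)}(\ell_1,t)=0,\qquad w_1^{(j)}(0,t)=w_1^{(1)}(0,t)-\vartheta_jm'(t).
\end{gather*}
Integration along characteristics gives $w_1\in C^2$. Put $\bar w=w_0+\e w_1$ and $\sigma=\e+a+b$, so that $\bar w-\mathring w=\mathcal O(\sigma)$ in $C^2$.

\subsubsection*{Node layer}
Set
\[
N_0=N\big[w_0^{(1)}(0,t),\mathbf u_0(0,t),t\big],\qquad N_\e=N_0+\e\big(w_1^{(1)}(0,t)-m'(t)\Theta\big).
\]
Since $\p_y\mathring w^{(j)}(0,t)=-m'/\vv_j$, in $\Xi^{(j)}$ we have
\begin{equation}\label{match}
N_\e=\bar w(0,t)+y\,\p_y\mathring w(0,t)+\tilde N,\qquad\mathcal L\tilde N=0,\qquad|\tilde N|+|\p_t\tilde N|\le C\sigma e^{-\kappa\xi_1},
\end{equation}
and $\p_\nu\tilde N=0$ on the sides. The mismatch with the branch is
\[
\varrho(y,t)=\bar w(y,t)-\bar w(0,t)-y\,\p_y\mathring w(0,t).
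\]

\subsubsection*{Cross-section terms}
Define $z_1,\mathring z,z_2$, each of zero mean in $\eta$, by
\[
\p_\eta z_1=gw_0-aJ,\qquad\p_\eta\mathring z=g\mathring w,\qquad\p_\eta z_2=g(w_1+\mathring z)+I,
\]
where
\[
J=\frac{h+\eta}{2h}\Phi^+-\frac{h-\eta}{2h}\Phi^-,\qquad I=\int_{-h}^\eta\big(\p_t\mathring z+\p_y(v\mathring z)\big)\,d\eta'.
\]
They vanish at $t=0$ and within $4\rho$ of the ends of the edge. They are bounded together with the derivatives $\p_t,\p_\eta,\p_y,\p_y^2$. Also $I=0$ at $\eta=\pm h$, and $z_1-\mathring z=\mathcal O(\sigma)$ in $C^1$.

\subsubsection*{Outflow layer}
For $j\ge2$ let $Q=q_j-\bar w(\ell_j,\cdot)$. Then $Q\in C^2$ and $Q(0)=Q'(0)=0$. Put
\[
\Pi(y)=\exp\Big(-\frac1\e\int_y^{\ell_j}v\Big),\qquad\mathsf T(y)=\int_y^{\ell_j}\frac1v,\qquad \mathfrak B=\Pi\,(Q-\mathsf TQ').
\]
Using $\e\Pi'=v\Pi$ we find, for $\ell_j-y\le4\rho$,
\begin{equation}\label{out}
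\mathcal L_\e\mathfrak B=\Pi\,(\e\mathsf T''Q'-\mathsf TQ'')=\mathcal O\big(\e e^{-\kappa(\ell_j-y)/\e}\big).
\end{equation}
For $j=1$ set $\Pi=\mathfrak B=0$.

\begin{remark}\label{split}
For $\alpha=2$, $\beta=1$, \eqref{M} and \eqref{ab} give $\bar w=\mathring w+\e\widehat w+\mathcal O(\e^2)$, where
\[
\widehat w^{(j)}(0,t)=\widehat w^{(1)}(0,t)-\vartheta_jm'-\frac1{2h_j\vv_j}\sum_i\int_{\Gamma^{(i,0)}}\Phi_0(\mathring u^{(i)}(0,t),m,\xi,t)\,p_j\,dl .
\]
In \cite{MR} the first-order flux is instead divided equally between the two outflow edges. The rules disagree in general. For example, let $q_1=0$ and $\Phi_0=0$, and let solute enter through the walls of the first branch. Our rule gives equal concentrations, so the fluxes differ if $h_2\vv_2\ne h_3\vv_3$. Theorem~\ref{main} shows that $w_\e$ obeys our rule.
\end{remark}

\subsection{Inner-corner asymptotics}
Fix $i$ and let $\lambda=\pi/\theta_i$. Use a complex coordinate in which $S=\{0<\arg\xi<\theta\}$. Let $H$ map $\mathfrak K$ conformally onto the upper half-plane, with $\infty\mapsto\infty$. By Schwarz reflection in the variable $(\xi-\mathbf c)^\lambda$, near infinity $H$ is a Laurent series in that variable, with real coefficients and a simple pole. After a real affine normalization,
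\[
H=(\xi-\mathbf c)^\lambda+\sum_{k\ge1}c_k(\xi-\mathbf c)^{-k\lambda}.
\]
Thus $\psi=H^{1/\lambda}$ maps $\mathfrak K$ conformally onto $S$. For a fixed large $L$ and $|\xi|\ge L$,
\begin{equation}\label{psi}
\psi=\xi-\mathbf c+\mathcal O(|\xi|^{1-2\lambda}),\qquad\psi'=1+\mathcal O(|\xi|^{-2\lambda}).
\end{equation}
By the Kellogg--Warschawski theorem \cite[Ch.~3]{Po}, $H'$ is continuous and nonzero up to the boundary. Hence $|\psi'|^2\le C|\xi-H^{-1}(0)|^{2/\lambda-2}$ for $|\xi|\le L$, and
\begin{equation}\label{Lq}
(1+|\psi'|^2)\big(1+\big|\log|\psi|\big|\big)\in L^q(\mathfrak K\cap B_L)\quad\text{for some }q>1.
\end{equation}
We write $\psi_\e(x)=\e\psi(x/\e)$.

Let $\varphi(\xi,t)=\Psi_0(u_0(0,t),N_0(\xi,t),\xi,t)$ on $\Gamma^{(i,0)}$. Both $\varphi$ and $\p_t\varphi$ are bounded, and $\varphi(\cdot,0)=0$. Define
\begin{gather*}
K(\xi,t)=\frac1{\pi D}\int_{\Gamma^{(i,0)}}\log|H(\xi)-H(\xi')|\,\varphi(\xi',t)\,dl_{\xi'},\\
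\CC(t)=\CC_i(t)=\frac1{\theta D}\int_{\Gamma^{(i,0)}}\varphi\,dl .
\end{gather*}
The function $K$ is harmonic and locally in $H^1$, and $K,\p_tK$ are locally bounded. It satisfies $D\p_\nu K=\varphi$ on $\Gamma^{(i,0)}$ and $\p_\nu K=0$ on the rest of $\p\mathfrak K$. For $\tilde K=K-\CC\log|\psi|$ and $|\xi|\ge L$,
\begin{equation}\label{K}
|\tilde K|+|\p_t\tilde K|+|\xi||\nabla\tilde K|\le C|\xi|^{-\lambda}.
\end{equation}

\subsubsection{Bulk correction}
The logarithm is carried into the bulk by the radial solution of the heat equation
\[
\mathcal E(x,t)=-\frac12\int_0^t\CC(t-t')\,e^{-r^2/(4Dt')}\frac{dt'}{t'},\qquad r=|x|>0 .
\]
Extend $\CC$ by zero to $t<0$; it remains Lipschitz. Then $r\p_r\mathcal E$ is the average of $\CC(t-t')$ against the probability density $\frac{r^2}{4Dt'^2}e^{-r^2/(4Dt')}$. It follows that for $r\le4\rho$
\begin{equation}\label{E}
|\mathcal E-\CC\log r|+|\nabla(\mathcal E-\CC\log r)|\le C,\qquad|\p_t\mathcal E|\le C(1+|\log r|).
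\end{equation}

Next choose a smooth vector field $\mathbf d$ with the following properties.
\begin{itemize}
\item $\mathbf d=\mathbf c$ in $B_{4\rho}$.
\item Near each closed edge, $\mathbf d=h_j\nu+d_j(y)\mathbf e_j$. The function $d_j$ vanishes near $\ell_j$ and near the $y$-supports of $\Psi^{(i,j)}$ and $\Phi^{(i,j)}$.
\item $\mathbf d$ vanishes near the supports of $f,F$. It also vanishes near $\mathcal B_i$, except near the two straight end pieces, where it is parallel to $\mathcal B_i$.
\end{itemize}
Since $\mathbf c\cdot\nu=h_j$ on both edges, such a field is obtained by cut-offs when $\rho$ is small. The map $X_\e(x)=x-\e\mathbf d(x)$ sends $\Omega_\e^{(i)}\setminus B_{\rho/2}$ into $\Omega^{(i)}$. It sends the walls to the edges and the outer boundary to $\mathcal B_i$.

Put $\mathcal Qu=2\sum_{k,l}\p_k\mathbf d_l\,\p_{kl}u+\Delta\mathbf d\cdot\nabla u$. Let $u_1$ solve
\begin{equation}\label{u1}
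\left\{\begin{aligned}
&\p_tu_1-D\Delta u_1+\p_sF\,u_1=-D\mathcal Qu_0&&\text{in }\Omega^{(i)},\\
&D\p_\nu u_1=\p_s\Psi^{(i,j)}u_1+\p_w\Psi^{(i,j)}\,(w_1+z_1)&&\text{on }\mathcal I_j\setminus\{0\},
\end{aligned}\right.
\end{equation}
with zero initial values, $u_1=0$ on $\mathcal B_i$, and $u_1-\chi(|x|)\mathcal E$ in the energy class. The coefficients are evaluated at $(u_0,w_0)$, and $z_1$ is taken on the adjacent wall.

The difference $u_1-\chi(|x|)\mathcal E$ solves a linear problem with bounded data. So it exists, is unique, and is bounded by \eqref{heat}. Lemma~\ref{corner} applies to $u_1-\mathcal E$. Near $\operatorname{supp}\nabla\mathbf d$ all nonlinear terms vanish, and any boundary present is straight. Hence $u_0$ and $u_1$ are $C^\infty$ there, with uniform bounds.

\section{Construction and justification of the approximation}\label{S4}

\subsection{Approximation}
Let $\chi_0(\xi_1)$ be a cut-off equal to $1$ near $(-\infty,\ell_0]$ and to $0$ on $[\ell_0+1,\infty)$. In the node put $W=N_\e(x/\e,t)$. In the $j$th branch put
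\begin{equation}\label{W}
W=\bar w+\e z_1+\e^2z_2+\chi(y)\tilde N(x/\e,t)-\chi_0(y/\e)\varrho+\chi(\ell_j-y)\mathfrak B .
\end{equation}
By \eqref{match} the two formulas agree near $y=\e\ell_0$.

In $\Omega_\e^{(i)}$ let $\mathsf u=u_0+\e u_1$ and $\chi_\e=\chi(|x-\e\mathbf c|)$, and put
\begin{equation}\label{U}
\begin{gathered}
U=\chi_\e U_{\rm in}+(1-\chi_\e)U_{\rm out},\\
U_{\rm in}=\mathsf u(\psi_\e(x),t)+\e\tilde K(x/\e,t),\qquad U_{\rm out}=\mathsf u(X_\e(x),t).
\end{gathered}
\end{equation}
The logarithmic singularities in $U_{\rm in}$ cancel. Indeed, with $\hat{\mathsf u}=\mathsf u-\e\CC\log|\cdot|$,
\begin{equation}\label{Uin}
U_{\rm in}=\hat{\mathsf u}(\psi_\e(x),t)+\e\CC\log\e+\e K(x/\e,t).
\end{equation}
Thus $U$ and $W$ are bounded and belong to the energy class. They satisfy the initial and Dirichlet conditions exactly. We use the notation
\[
\lambda_*=\min\{1,\pi/\theta_1,\dots,\pi/\theta_n\}>\tfrac12,\qquad
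\omega=\e|\log\e|+\e^{\lambda_*},\qquad M=\e^2+\e^\alpha+\e^\beta\omega .
\]
Note that $\e\sigma\le M$ and $\omega^2\le C\e$. On the node wall, \eqref{Uin}, \eqref{E} and Lemma~\ref{corner} give
\begin{equation}\label{wall}
U=u_0(0,t)+\e\CC\log\e+\mathcal O(\e^{\lambda_*}),\qquad W=N_0+\mathcal O(\e).
\end{equation}

\subsection{Residuals in the bulk regions}
Let $r=\p_tU-D\Delta U+F(U,x,t)-f$. Let $r_b=\Psi(U,W,\cdot)-D\p_\nu U$, where $\Psi$ is the flux function of the wall concerned.

\begin{proposition}\label{resb}
There is a measure $\mathfrak m$, independent of $t$, such that $|r|\,dx+|r_b|\,dl\le d\mathfrak m$ and
\[
[\mathfrak m]\le C\omega^2,\qquad|\mathfrak m|:=\int d\mathfrak m\le C(\e^2|\log\e|+\e^{2\lambda_*}).
\]
If $\theta_i<\pi$, then also $\int|r|\,dx\le C\e^2$.
\end{proposition}

\begin{proof}
\emph{Outer region.} Where $\mathbf d$ is locally constant, $X_\e$ is a translation and preserves the weak formulation. Near $\operatorname{supp}\nabla\mathbf d$ the functions are smooth, and
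\[
\Delta U_{\rm out}=(\Delta\mathsf u-\e\mathcal Qu_0)(X_\e)+\mathcal O(\e^2).
\]
So \eqref{lim}, \eqref{u1} and Taylor's formula for $F$ show that the residual of $U_{\rm out}$ is $\mathcal O(\e^2)$.

On the walls $\p_\nu\mathbf d=0$, so $\p_\nu U_{\rm out}=(\p_\nu\mathsf u)(X_\e)$. On the support of $\Psi^{(i,j)}$ the map $X_\e$ preserves $y$, and $W=w_0+\e(w_1+z_1)+\mathcal O(\e^2)$. Hence the boundary residual is $\mathcal O(\e^2)$.

\emph{Inner region.} By \eqref{E}, $\hat{\mathsf u}$ is an $H^1$ solution of $D\Delta\hat{\mathsf u}=\p_t\mathsf u$ near the vertex, with zero Neumann data. The Dirichlet integral is conformally invariant. Therefore \eqref{Uin} shows, in the weak sense, that $D\p_\nu U_{\rm in}=\varphi$ on the node wall, that $\p_\nu U_{\rm in}=0$ on the lateral walls, and that
\[
(\p_t-D\Delta)U_{\rm in}=\big(1-|\psi'(x/\e)|^2\big)(\p_t\mathsf u)(\psi_\e)+\e\p_t\tilde K .
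\]
Here $|\p_t\mathsf u|\le C(1+\e|\log|\cdot||)$. For $|x|\le L\e$ the right-hand side is bounded by a multiple of the function \eqref{Lq} at $x/\e$. By H\"older's inequality, this part contributes $C\e^2$ to $|\mathfrak m|$ and $C\e^2|\log\e|$ to $[\mathfrak m]$.

For $|x|\ge L\e$, \eqref{psi} and \eqref{K} bound it by
\begin{equation}\label{tail}
C(\e/|x|)^{2\lambda}+C\e(\e/|x|)^\lambda\le C(\e/|x|)^{2\lambda_*}.
\end{equation}
If $\lambda_*=1$, the contributions to $|\mathfrak m|$ and $[\mathfrak m]$ are $C\e^2|\log\e|$ and $C\e^2\log^2\e$. If $\lambda_*<1$, both are $C\e^{2\lambda_*}$. For $\lambda>1$ the left side of \eqref{tail} has integral $\mathcal O(\e^2)$.

On the node wall, $r_b=\Psi_0(U,W,\cdot)-\varphi=\mathcal O(\omega)$ by \eqref{wall}. It contributes $C\e\omega$ to $|\mathfrak m|$ and $C\e\omega|\log\e|$ to $[\mathfrak m]$.

\emph{Transition region.} On $\operatorname{supp}\nabla\chi_\e$, \eqref{psi} and \eqref{K} give $U_{\rm in}-U_{\rm out}=\mathcal O(\e^{2\lambda}+\e^{1+\lambda})$ together with the gradient. The commutator with $\chi_\e$ has the same order. No boundary residual arises, because $\p_\nu\chi_\e=0$ on the walls.
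\end{proof}

\subsection{Residuals in the fracture}
Let $\mathsf e=1$ in the node and $\mathsf e=e^{-\kappa y/\e}$ in the first branch. In the other branches let $\mathsf e=e^{-\kappa y/\e}+e^{-\kappa(\ell_j-y)/\e}$.

\begin{proposition}\label{resf}
We have $|\mathcal L_\e W|\le C\e\sigma(1+\mathsf e/\e)$. The residual in the flux condition is $\mathcal O(b\omega)$ on the node wall. On the lateral walls it is $\mathcal O(\e^2\sigma)$, and it vanishes within $4\rho$ of the ends.
\end{proposition}

\begin{proof}
In the node, $\mathcal L_\e W=\p_tN_\e-m'=\mathcal O(\sigma)$ by Lemma~\ref{node} and \eqref{ab}. On the node wall the residual is
\[
b\,\Phi_0(U,W,\cdot)-b\,\Phi_0(u_0(0,t),N_0,\cdot),
\]
which is $\mathcal O(b\omega)$ by \eqref{wall}.

In a branch, consider first $W_{\rm r}=\bar w+\e z_1+\e^2z_2$. Its transversal flux is $\e\mathcal J$, where
\[
\mathcal J=gW_{\rm r}-\e^{-1}\p_\eta W_{\rm r}=aJ-\e I+\e g(z_1-\mathring z)+\e^2gz_2 .
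\]
Insert this into $\mathcal L_\e W_{\rm r}=\p_tW_{\rm r}+\p_y(vW_{\rm r})-\e\p_y^2W_{\rm r}+\p_\eta\mathcal J$. The equations for $w_0$ and $w_1$ give
\begin{align*}
\mathcal L_\e W_{\rm r}={}&-\e\p_y^2(w_0-\mathring w)+\e\p_t(z_1-\mathring z)+\e\p_y\big(v(z_1-\mathring z)\big)\\
&+\e\p_\eta\big(g(z_1-\mathring z)\big)+\mathcal O(\e^2)=\mathcal O(\e\sigma).
\end{align*}
At $\eta=\pm h$ we have $\pm\mathcal J=a\Phi^\pm+\mathcal O(\e\sigma)$. Also $\Phi^{(i,j)}(U,W,y,t)=\Phi^\pm+\mathcal O(\e)$. This proves the lateral bound.

The last three terms of \eqref{W} produce no lateral flux, and their fixed cut-offs give exponentially small terms. By \eqref{match}, $\mathcal L_\e\tilde N=\p_t\tilde N=\mathcal O(\sigma\mathsf e)$. The outflow layer is covered by \eqref{out}. Finally, for $y\le(\ell_0+1)\e$,
\[
|\varrho|\le C\e\sigma,\qquad|\p_y\varrho|\le C\sigma,\qquad|\p_y^2\varrho|\le C,\qquad|\p_t\varrho|\le C\e .
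\]
Hence $\mathcal L_\e(\chi_0\varrho)=\mathcal O(\sigma)$ there.
\end{proof}

\subsection{Justification}
Put $Y=W-w_\e$, and put $Z=U-u_\e^{(i)}$ in $\Omega_\e^{(i)}$.

\begin{theorem}\label{main}
Let $\alpha\ge1$, $\beta\ge0$, and let the assumptions of Section~\ref{S2} hold. Then for all small $\e$
\begin{align}
\|Y\|_\infty+\|\nabla Y\|_2&\le CM,\label{m1}\\
\|Z\|_\infty&\le C(M+\omega^2),\label{m2}\\
\|Z\|_E&\le C\big(M+\e^2|\log\e|^{3/2}+\e^{2\lambda_*}\big).\label{m3}
\end{align}
In particular, if $\alpha\ge2$, $\beta\ge1$ and all $\theta_i\le\pi$, then
\begin{gather*}
\|Y\|_\infty\le C\e^2|\log\e|,\qquad|\R_\e|^{-1/2}\|\nabla Y\|_2\le C\e^{3/2}|\log\e|,\\
\|Z\|_\infty\le C\e^2\log^2\e,\qquad\|Z\|_E\le C\e^2|\log\e|^{3/2}.
\end{gather*}
\end{theorem}

\begin{proof}
The nonlinearities are bounded, so \eqref{heat} and Proposition~\ref{resb} show that $Z$ is bounded. By the mean value theorem, each difference of nonlinear terms has the form $c_1Z+c_2Y$ with bounded coefficients. If $\beta=0$, then $c_2\ge0$ for $\Phi_0$.

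\textbf{1.} \emph{Uniform estimate in the fracture.} By Proposition~\ref{resf}, $Y$ has zero initial and Dirichlet data and solves a linear problem with
\begin{align*}
|\mathcal L_\e Y|&\le CM(1+\mathsf e/\e)&&\text{in }\R_\e,\\
|\e\p_\nu Y+\e c_3Y|&\le C\e(M+a|Z|)&&\text{on the lateral walls},\\
|\e\p_\nu Y+bc_2Y|&\le C(M+b|Z|)&&\text{on the node wall}.
\end{align*}
Here $c_3=ac_2-V_\e\cdot\nu/\e$ is bounded. Both $c_3$ and the lateral data vanish within $4\rho$ of the ends. Define
\[
P=1+\|G\|_\infty+G(x/\e)+\sum_{j\ge2}\chi(\ell_j-y)e^{-\kappa(\ell_j-y)/\e}+\e A\big(1-\chi(y)-\chi(\ell_j-y)\big)\eta^2 .
\]
The $j$th term of the sum is present only in the $j$th branch, and the last term is present in every branch. For fixed $A>0$ and small $\e$ we have $1\le P\le C_0$, with $C_0$ independent of $A$.

On the lateral walls $\p_\nu P\ge0$, and $\p_\nu P=2Ah_j$ on the support of the data. Choose $A$ so large that $\e\p_\nu P+\e c_3P\ge\e$ there. On the node wall $\e\p_\nu P=1$. Since either $b$ is small or $c_2\ge0$, we get $\e\p_\nu P+bc_2P\ge\frac12$. In the interior, \eqref{G} and $\kappa v_j-\kappa^2\ge\kappa^2$ for $j\ge2$ give
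\[
-\e\Delta P+V_\e\cdot\nabla P\ge c\,\mathsf e/\e-C(1+A).
\]
The divergence of $V_\e$ is uniformly bounded. So there is $\Lambda_0$ such that
\[
\mathcal L_\e(e^{\Lambda t}P)\ge c\,e^{\Lambda t}(1+\mathsf e/\e)\qquad\text{for all }\Lambda\ge\Lambda_0 .
\]
Thus $C(M+(a+b)\|Z\|_\Lambda)e^{\Lambda t}P$ is a supersolution of the problems for $Y$ and $-Y$. For fixed $\e$ these problems have bounded coefficients, so the weak comparison principle applies. We obtain
\begin{equation}\label{Y}
\|Y\|_\Lambda\le C\big(M+(a+b)\|Z\|_\Lambda\big),
\end{equation}
with $C$ independent of $\Lambda\ge\Lambda_0$.

\textbf{2.} \emph{Uniform estimate in the bulk.} By \eqref{heat} and Proposition~\ref{resb},
\[
\|Z\|_\Lambda\le C\omega^2+C\Lambda^{-1/2}\big(\|Z\|_\Lambda+\|Y\|_\Lambda\big).
\]
Insert \eqref{Y} and fix $\Lambda$ large. This proves \eqref{m2}. Since $(a+b)\omega^2\le C\e(a+b)\le CM$, we also have $(a+b)\|Z\|_\infty\le CM$. Then \eqref{Y} gives $\|Y\|_\infty\le CM$.

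\textbf{3.} \emph{Energy estimates.} Test the problem for $Y$ with $Y$. The advection term is
\[
-\int YV_\e\cdot\nabla Y=\frac12\int Y^2\operatorname{div}V_\e-\frac12\int_{\p\R_\e}Y^2\,V_\e\cdot\nu=\mathcal O(\e M^2).
\]
The residuals have $L^1$ norm $\mathcal O(\e M)$. The differences of the wall fluxes have $L^1$ norm at most $C\e(a+b)(\|Y\|_\infty+\|Z\|_\infty)\le C\e M$. Hence $\e\|\nabla Y\|_2^2\le C\e M^2$, and \eqref{m1} follows.

Test the problem for $Z$ with $Z$. The uniform trace inequality $\|Z\|^2_{L^2(\p\Omega_\e^{(i)})}\le\delta\|\nabla Z\|_{L^2}^2+C_\delta\|Z\|_{L^2}^2$ and Gronwall's lemma give
\begin{equation}\label{en}
\|Z\|_E^2\le C\big(|\mathfrak m|\,\|Z\|_\infty+M^2\big).
\end{equation}
Now \eqref{m2} and the bound on $|\mathfrak m|$ yield \eqref{m3}.
\end{proof}

We next show that these orders are attained in the regime of \cite{MR}. Let $\mathring\CC_i$ be $\CC_i$ for $a=b=0$. With the integrands evaluated at $(\mathring u^{(i)}(0,t),m(t),\xi,t)$, put
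\[
\mathsf P_i(t)=\mathring\CC_i\int_{\Gamma^{(i,0)}}\p_s\Psi_0\,dl,\qquad\mathsf Q(t)=\sum_i\mathring\CC_i\int_{\Gamma^{(i,0)}}\p_s\Phi_0\,dl .
\]
Neither vanishes identically if, for example, $\Psi_0=t\,k(\xi)(2+\tanh s)$ and $\Phi_0=t^3k(\xi)\tanh s$, with a cut-off $k\ge0$ that is nonzero on $\Gamma^{(i,0)}$. These data are allowed in \cite{MR}.

\begin{proposition}\label{lower}
Let $\alpha=2$, $\beta=1$ and all $\theta_i<\pi$, and let $\e$ be small. If $\mathsf Q\not\equiv0$, then
\[
|\R_\e|^{-1/2}\max_t\|Y\|_{L^2}\ge c\,\e^2|\log\e|,\qquad\|\nabla Y\|_2\ge c\,\e^2|\log\e| .
\]
If $\mathsf P_i\not\equiv0$ for some $i$, then
\[
\|Z\|_E\ge c\,\e^2|\log\e|^{3/2},\qquad\|Z\|_\infty\ge c\,\e^2\log^2\e .
\]
\end{proposition}

\begin{proof}
By \eqref{wall} and \eqref{ab}, the residuals on the node wall are
\[
\e^2\log\e\;\mathring\CC_i\,\p_s\Phi_0+\mathcal O(\e^2)\qquad\text{and}\qquad\e\log\e\;\mathring\CC_i\,\p_s\Psi_0+\mathcal O(\e)
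\]
for $W$ and $U$, respectively.

Choose $\zeta\in C_c^\infty(0,T)$ with $\int\zeta\mathsf Q\ne0$. Test the problem for $Y$ with $\phi=\zeta(t)\chi(y)$ or $\phi=\zeta(t)\chi_0(y/\e)$, extended by $\zeta(t)$ into the node. The interior residual contributes $\mathcal O(\e^3)$. By Theorem~\ref{main}, the difference of the nonlinear terms contributes $\mathcal O(\e^4\log^2\e)$. Therefore
\[
\iint\big(-Y\p_t\phi+\e\nabla Y\cdot\nabla\phi-YV_\e\cdot\nabla\phi\big)=\e^3\log\e\int\zeta\mathsf Q\,dt+\mathcal O(\e^3).
\]
For the first choice, move all derivatives onto $\phi$. The left side is then at most $C\e^{1/2}\max_t\|Y\|_{L^2}$ in absolute value. For the second, $\phi$ is supported in an area $\mathcal O(\e^2)$, and $-\int YV_\e\cdot\nabla\phi=\int\phi\,V_\e\cdot\nabla Y$. The left side is then at most $C\e\|\nabla Y\|_2+C\e^2M$. This proves both bounds for $Y$.

Now choose $\zeta$ with $\int\zeta\mathsf P_i\ne0$, and test the problem for $Z$ with $\phi=\zeta(t)\chi(|x|)\log(|x|+\e)$. We have $\|\p_t\phi\|_2\le C$ and $\|\nabla\phi\|_2\le C|\log\e|^{1/2}$. On the node wall $\phi=\zeta\log\e+\mathcal O(1)$. The last assertion of Proposition~\ref{resb} and Theorem~\ref{main} give
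\[
\iint\big(-Z\p_t\phi+D\nabla Z\cdot\nabla\phi\big)=\e^2\log^2\e\int\zeta\mathsf P_i\,dt+\mathcal O(\e^2|\log\e|).
\]
The left side is at most $C|\log\e|^{1/2}\|Z\|_E$ in absolute value. This proves the bound for $\|Z\|_E$. The bound for $\|Z\|_\infty$ then follows from \eqref{en}.
\end{proof}

Finally we compare the solution with the limit model itself. Let $W_0=N_0(x/\e,t)$ in the node, and in the $j$th branch let
\[
W_0=w_0(y,t)+N_0(x/\e,t)-w_0(0,t)+\big(q_j(t)-w_0(\ell_j,t)\big)\Pi(y).
\]

\begin{corollary}\label{cor}
Let $\alpha\ge1$ and $\beta\ge0$. Suppose that $\theta_i<\pi$ and $\Omega_\e^{(i)}\subset\Omega^{(i)}$ for all $i$, as in \cite{MR}. Put
\[
R_i=u_\e^{(i)}-u_0^{(i)}-\e\,\CC_i(t)\log(|x|+\e).
\]
Then
\[
\|w_\e-W_0\|_\infty+\|R_i\|_\infty+\|\nabla R_i\|_2\le C\big(\e+\e^{1+\beta}|\log\e|\big).
\]
In particular, for $\beta>0$,
\begin{gather*}
\max_t\|u_\e^{(i)}-u_0^{(i)}\|_{L^2}\le C\e,\\
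\|\nabla(u_\e^{(i)}-u_0^{(i)})\|_2=\e\sqrt{\theta_i|\log\e|}\;\|\CC_i\|_{L^2(0,T)}+\mathcal O(\e).
\end{gather*}
If $\alpha\ge2$ and $\beta\ge1$, one may replace $u_0,w_0,N_0,\CC_i$ by $\mathring u,\mathring w,m,\mathring\CC_i$.
\end{corollary}

\begin{proof}
By \eqref{W}, $W-W_0=\mathcal O(\e)$. By Theorem~\ref{main} it remains to show that $U-u_0-\e\CC\log(|x|+\e)$ is $\mathcal O(\e)$ uniformly, and that its gradient is $\mathcal O(\e)$ in $L^2$. Away from the origin this follows from the regularity of $u_0$ and $u_1$.

Near the origin use \eqref{Uin}. The functions $u_1-\CC\log|\cdot|$ and $K-\CC\log(|\xi|+1)$ are bounded and have bounded Dirichlet integrals. Composition with $\psi_\e$ and scaling preserve both properties.

This leaves $u_0(\psi_\e)-u_0$. Lemma~\ref{corner} holds with $\lambda'>1$, and $|\psi_\e-x|\le C\e$, so this function is $\mathcal O(\e)$. For $|x|\ge L\e$ its gradient is $\mathcal O(\e|x|^{\lambda'-2})$ by \eqref{psi}, which is $\mathcal O(\e)$ in $L^2$. On $|x|\le L\e$ the gradients of both terms are $\mathcal O(\e^{\lambda'})$ in $L^2$.

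The gradient formula follows from $\int_{\Omega_\e^{(i)}}(|x|+\e)^{-2}dx=\theta_i|\log\e|+\mathcal O(1)$. The last assertion follows from \eqref{ab} and Lemma~\ref{node}.
\end{proof}

Suppose that $\alpha=2$, $\beta=1$ and $\mathring\CC_i\not\equiv0$. Then the bulk error of the limit model of \cite{MR} is exactly of order $\e|\log\e|$ in the uniform norm and $\e|\log\e|^{1/2}$ in the energy norm. In $\max_t\|\cdot\|_{L^2}$ it is exactly of order $\e$; for the lower bound, restrict to a small fixed disc on which the logarithm dominates $R_i/\e$. This replaces the order $\e^{\mu-1}$ of \cite[Corollary 4.1]{MR}.

\section{Conclusion and perspectives}\label{S5}

\textbf{1.} When no angle exceeds $\pi$, the angles affect the constants in our estimates but not the orders. This includes T-shaped fractures with one straight wall. Reflex angles enter through $\lambda_*$.

\smallskip
\textbf{2.} For $\beta=0$, problem \eqref{lim} is coupled at leading order through the nonlinear vertex law \eqref{M}. For $\alpha=1$ it is also coupled along the edges. Proposition~\ref{limit} establishes the well-posedness and regularity asked for in \cite[Section 5]{MR}, under A5, and Corollary~\ref{cor} gives the error $\mathcal O(\e|\log\e|)$.

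The range $\alpha\ge1$, $\beta\ge0$ cannot be enlarged for general data. If $q_j=0$ and the functions $\Phi_0,\Phi^{(i,j)}$ do not depend on the concentrations, then $w_\e$ is linear in $(\e^{\alpha-1},\e^\beta)$. It is then unbounded in general when $\alpha<1$ or $\beta<0$.

\smallskip
\textbf{3.} We have not treated a straight angle between branches of different widths, where the conformal map acquires a logarithmic term. For $\beta=0$ with a non-monotone node reaction, Remark~\ref{nonuniq} shows that the vertex law can be multivalued, and we do not know which value is selected. The lower bounds of Proposition~\ref{lower} concern the approximation \eqref{W}--\eqref{U} for $\alpha=2$, $\beta=1$ and angles below $\pi$. We do not claim that Theorem~\ref{main} is sharp in the other regimes.

\begin{thebibliography}{99}
\bibitem{BNS} B. Berkowitz, C. Naumann, L. Smith, Mass transfer at fracture intersections: an evaluation of mixing models, Water Resour. Res. 30 (1994), doi:10.1029/94WR00432.
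\bibitem{CDDM} M. Costabel, M. Dalla Riva, M. Dauge, P. Musolino, Converging expansions for Lipschitz self-similar perforations of a plane sector, arXiv:1703.01124.
\bibitem{Da} E. B. Davies, Heat Kernels and Spectral Theory, Cambridge University Press, 1989.
\bibitem{GJN} M. Gahn, W. J\"ager, M. Neuss-Radu, Correctors and error estimates for reaction--diffusion processes through thin heterogeneous layers in case of homogenized equations with interface diffusion, J. Comput. Appl. Math. 383 (2021).
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, Linear and Quasilinear Equations of Parabolic Type, AMS, 1968.
\bibitem{Li} G. M. Lieberman, Second Order Parabolic Differential Equations, World Scientific, 1996.
\bibitem{MNP} V. Maz'ya, S. Nazarov, B. Plamenevskij, Asymptotic Theory of Elliptic Boundary Value Problems in Singularly Perturbed Domains, Birkh\"auser, 2000.
\bibitem{MPR} T. Mel'nyk, S. Pop, C. Rohde, Multiscale hyperbolic-parabolic models for nonlinear reactive transport in heterogeneously fractured porous media, arXiv:2602.16439.
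\bibitem{MR1} T. Mel'nyk, C. Rohde, Asymptotic expansion for convection-dominated transport in a thin graph-like junction, arXiv:2208.05812.
\bibitem{MR2} T. Mel'nyk, C. Rohde, Asymptotic approximations for semilinear parabolic convection-dominated transport problems in thin graph-like networks, arXiv:2302.10105.
\bibitem{MR3} T. Mel'nyk, C. Rohde, Puiseux asymptotic expansions for convection-dominated transport problems in thin graph-like networks: strong boundary interactions, arXiv:2307.02387.
\bibitem{MR} T. Mel'nyk, C. Rohde, Dimension reduction and asymptotic approximation of reactive transport in a bulk domain with a branched thin fracture, arXiv:2607.29605.
\bibitem{Ou} E. M. Ouhabaz, Analysis of Heat Equations on Domains, Princeton University Press, 2005.
\bibitem{Po} Ch. Pommerenke, Boundary Behaviour of Conformal Maps, Springer, 1992.
\end{thebibliography}

\end{document}
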